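# The exact range of validity of Drinfeld's realization of quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damiani proved that the Drinfeld and Drinfeld–Jimbo presentations of a quantum affine algebra agree over $\mathbb C(v)$. We compare them in every affine type, over every commutative ring, and for every parameter $q$ apart from roots of unity of a few small orders. They define isomorphic algebras if and only if all $q^{2m}-1$ are invertible. At roots of unity, Drinfeld's presentation gives the specialization of the generic algebra. The Drinfeld–Jimbo presentation gives a central extension of it by a polynomial ring in infinitely many variables.

## 1. Introduction

### 1.1. Three algebras

Fix an affine type $X^{(k)}$, with the conventions of [D2]. Thus $I=\{0\}\sqcup I_0$, $Q$ is the root lattice, $(\alpha_i|\alpha_j)=d_ia_{ij}$ with $\min d_i=1$, and $\delta=\alpha_0+\theta$.

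Put $\nu_i=d_i$ in the twisted types other than $A_{2l}^{(2)}$, and $\nu_i=1$ otherwise. Fix $o\in I_0$ such that $\alpha_o$ is conjugate under the finite Weyl group $W_0$ to $\theta$, or to $\theta/2$ in type $A_{2l}^{(2)}$. Then $\nu_o=1$.

Put $M=2$ in types $A_l^{(1)}$ ($l\ge3$), $D_l^{(1)}$ and $E_l^{(1)}$, and $M=8$ otherwise. Let $R$ be a commutative ring, $q\in R^\times$ and $q_i=q^{d_i}$. Call $q$ **admissible** if
$$q_i^{2m}-1\in R^\times\qquad(i\in I,\ 1\le m\le M).$$
We assume this throughout. Let $\mathcal A$ be the localization of $\mathbb Z[v^{\pm1}]$ at the corresponding elements $v_i^{2m}-1$. We compare three $R$-algebras.

* $U^{DJ}$ is defined by generators $E_i,F_i$ ($i\in I$) and $K_\beta$ ($\beta\in Q$), and the Drinfeld–Jimbo relations.
* $U^{Dr}$ is defined by Drinfeld's generators and relations, recalled in §2.1.
* $U=U_{\mathcal A}\otimes_{\mathcal A}R$ is the De Concini–Kac specialization. Here $U_{\mathcal A}$ is the $\mathcal A$-subalgebra generated by the $E_i,F_i,K_\beta$ in the generic algebra $\mathbf U$ over $\mathbb C(v)$.

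There are natural surjections $\pi:U^{DJ}\to U$ and $\psi:U^{Dr}\to U$ (Proposition 2).

### 1.2. Previous results

Drinfeld [Dr] stated the isomorphism. Beck [B] constructed it in the untwisted case; see also Jing [J]. Damiani [D1, D2] gave a complete proof in all types over $\mathbb C(v)$, and over $\mathbb C[v]_{(v-1)}$ with a modified Cartan part. The isomorphism is routinely used for complex $q$ that are not roots of unity, for instance in the shuffle realizations of Neguţ and Wang [NW].

Jiang and Jing [JJ] determined, in twisted types, when the divided powers of the two sets of generators span the same lattice in $\mathbf U$. That result concerns generators, whereas ours concern relations.

At roots of unity, $U$ was studied in untwisted types by Beck and Kac [BK]; see also [AN]. In [BK, Remark 1.9] it is asserted without proof that this specialization is presented by the Drinfeld–Jimbo relations.

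### 1.3. New results

**Theorem A.** For admissible $(R,q)$ the following are equivalent.

1. $q^{2m}-1\in R^\times$ for all $m\ge1$.
2. $\pi$ and $\psi$ are isomorphisms.
3. $U^{Dr}$ and $U^{DJ}$ are isomorphic as abstract $R$-algebras.
4. $U^{Dr}$ is a finitely presented $R$-algebra.

When $q$ is a root of unity in a field, put
$$N=\operatorname{ord}(-q^2)\ \text{ in type }A_{2l}^{(2)},\qquad N=\operatorname{lcm}(k,\operatorname{ord}q^2)\ \text{ otherwise.}$$

**Theorem B.** Let $q$ be an admissible root of unity in a field $\Bbbk$ with $\operatorname{char}\Bbbk\ne k$. (The last condition is empty in untwisted types.) Then $U^{DJ}$ contains algebraically independent central elements $z_m$, $m\in\mathbb Z\setminus\{0\}$, of degree $mN\delta$. It is free over $\Bbbk[z_m:m\neq0]$, and the $z_m$ generate $\ker\pi$. The algebra defined by the quantum Serre relations has character
$$\operatorname{ch}U^{DJ,+}=\prod_{\alpha>0}(1-e^\alpha)^{-\operatorname{mult}\alpha}\ \prod_{m\ge1}(1-e^{mN\delta})^{-1}.$$
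For $m>0$, modulo $z_1,\dots,z_{m-1}$, the element $z_m$ is the commutator $[\Theta_{o,1},\Theta_{o,mN-1}]$ of two imaginary root vectors.

**Theorem C.** Let $R$ be any field, and suppose $q_i^{2m}\ne1$ for $i\in I$ and $1\le m\le15$. Then $\psi:U^{Dr}\to U$ is an isomorphism.

The main theorem of [D2] is the case $R=\mathbb C(v)$ of Theorem A, and we use it as an input. To my knowledge, the criterion in Theorem A is new, as are Theorems B and C.

Theorem B shows that the assertion in [BK, Remark 1.9] fails at every admissible root of unity. Their algebra has a different Cartan part, but this does not affect the positive part. I do not claim that the constants $8$ and $15$ are optimal.

The phenomenon can be seen by hand in a small, non-admissible example. In type $A_1^{(1)}$ with $q^2$ of order $3$, the Serre relations read $[E_0^3,E_1]=[E_1^3,E_0]=0$. Their six multiples in degree $3\delta$ identify six of the twenty words cyclically, so they have rank $5$. The dimension is therefore $15$, while the generic dimension is $14$.

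The idea behind Theorem B is that the ordinary central charge rescales the spectral parameter $t$. If $q^{2n}=1$, the substitution $t\mapsto t+\epsilon t^{1-n}$ also commutes with $t\mapsto q^2t$, and it produces a further central charge. The classical model is Kassel's central extension by $\Omega^1/d$ [K], which is infinite-dimensional for loop algebras in characteristic $p$.

## 2. Preliminaries

Write $[x,y]_a=xy-ayx$, $K_i=K_{\alpha_i}$ and $C=K_\delta$. Write $\beta\ge\gamma$ if $\beta-\gamma\in Q_+$.

### 2.1. Drinfeld's presentation

For $i,j\in I_0$, with $c=(\alpha_i|\alpha_j)$ and $\nu=\max(\nu_i,\nu_j)$, put
$$G_{ij}(x)=\frac{1-q^{-c}x^\nu}{1-q^cx^\nu},\qquad\text{except}\quad G_{oo}(x)=\frac{(1-q^{-4}x)(1+q^2x)}{(1-q^4x)(1+q^{-2}x)}\ \text{ in type }A_{2l}^{(2)}.$$
Define $p_{ij}=p_{ji}$ by $xG_{ij}'/G_{ij}=\sum_{m\geq1}p_{ij}(m)x^m$. Then
$$p_{ij}(m)=\nu\,(q^{cm/\nu}-q^{-cm/\nu})\ \text{ if }\nu\mid m,\qquad p_{ij}(m)=0\ \text{ otherwise}.$$
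In the exceptional case, $p_{oo}(m)=y^{2m}-y^{-2m}-y^m+y^{-m}$ with $y=-q^2$. We use these formulas for all $m\in\mathbb Z$.

Put $\bar p_{ij}=p_{ij}/\nu_j$, the division being made in $\mathbb Z[v^{\pm1}]$. Admissibility gives
$$\bar p_{ij}(\nu_j)\in R^\times\quad\text{if }a_{ij}\ne0\text{ and }\nu_i\mid\nu_j.\tag{1}$$

The algebra $U^{Dr}$ is generated by the group algebra $R[Q]$ of the $K_\beta$, by elements $X^\pm_{i,r}$ of degree $r\delta\pm\alpha_i$, and by elements $\Theta^\pm_{i,r}$ of degree $r\delta$. Here $i\in I_0$, and the *mode* $r$ always lies in $\nu_i\mathbb Z$. We set $\Theta^\pm_{i,0}=1$, and $\Theta^\pm_{i,r}=0$ for $\pm r<0$. The $\Theta^\pm$ are the $\tilde H^\pm$ of [D2]. Put
$$X_{i,r}=X^+_{i,r},\qquad \Theta_{i,r}=\Theta^+_{i,r},\qquad Y_{i,r}=(q_i-q_i^{-1})K_{r\delta-\alpha_i}X^-_{i,r}.$$
Write $\Theta_i(u)=\sum\Theta_{i,r}u^r$ and $\Theta_i^-(u)=\sum\Theta^-_{i,-r}u^r$. Define $X_i[f]$, linearly in $f\in R[t^{\pm\nu_i}]$, by $X_i[t^r]=X_{i,r}$. Define $Y_i[f]$ and $\Theta_i[f]$ likewise.

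The relations are $K_\beta x=q^{(\beta|\deg x)}xK_\beta$ and the following:
$$[X^+_{i,r},X^-_{j,s}]=\delta_{ij}\frac{C^{-s}K_i\Theta^+_{i,r+s}-C^{-r}K_i^{-1}\Theta^-_{i,r+s}}{q_i-q_i^{-1}},\tag{2}$$
$$\Theta_i(u)X_j[f]=X_j[G_{ij}(ut)f]\,\Theta_i(u),\tag{3}$$
$$\Theta_i(u)Y_j[f]=Y_j[G_{ij}(ut)^{-1}f]\,\Theta_i(u),\tag{4}$$
$$[\Theta_i(u),\Theta_j(w)]=0,\qquad \Theta_i(u)\Theta_j^-(w)=\frac{G_{ij}(C^{-1}uw)}{G_{ij}(Cuw)}\Theta_j^-(w)\Theta_i(u),\tag{5}$$
$$\sum_a(-1)^a{1-a_{ij}\brack a}_{q_i}X_{i,r}^aX_{j,s}X_{i,r}^{1-a_{ij}-a}=0\qquad(i\ne j),\tag{6}$$
$$[[X_{i,r+\nu_i},X_{i,r}]_{q_i^2},X_{i,r}]_{q_i^4}=0=[[X_{i,r-\nu_i},X_{i,r}]_{q_i^{-2}},X_{i,r}]_{q_i^{-4}}.\tag{7}$$
We also impose their images under the anti-involution
$$\Omega:\quad q\mapsto q^{-1},\quad K_\beta\mapsto K_{-\beta},\quad X^\pm_{i,r}\mapsto X^\mp_{i,-r},\quad\Theta^\pm_{i,r}\mapsto\Theta^\mp_{i,-r}.$$

All these relations hold in $\mathbf U$, with $X^+_{i,0}=E_i$ and $X^-_{i,0}=F_i$ [D1, D2]. Relations (2)–(5) *straighten* any word into the order $X^-,\Theta^-,K,\Theta^+,X^+$. The *translation* $X^\pm_{i,r}\mapsto X^\pm_{i,r\pm\nu_i}$, $K_i\mapsto C^{\nu_i}K_i$ is an automorphism of $U^{Dr}$.

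One may add any further relations that hold in $U$, such as the rest of Drinfeld's list. The theorems are unaffected. The isomorphism statements pass to any algebra between $U^{Dr}$ and $U$, and our proof of (4)⇒(1) in Theorem A applies to each such algebra.

### 2.2. An $\mathfrak{sl}_2$ lemma

Fix $i$ and work in any of our three algebras, writing $[m]=[m]_{q_i}$. The *weight* of a homogeneous element $y$ is $\mu=(\alpha_i|\deg y)/d_i$. Put
$$\nabla y=yE_i-q_i^\mu E_iy,\qquad\partial y=K_i^{-1}[y,F_i].$$
Both maps are twisted derivations, and direct calculation gives $(\nabla\partial-\partial\nabla)y=[\mu]y$. Up to sign, the Serre element $S_{ij}$ is $\nabla^{1-a_{ij}}E_j$.

**Lemma 1.** An element $y$ of weight $\mu$ is zero in either of the following cases.

(a) $\mu>0$, $\partial y=0$, $\nabla^cy=0$, and $[\mu+c-1]!$ is invertible.

(b) $\mu\ge0$, $\partial^\mu y=0$, $\nabla^{c+1}y=0$, and $[\mu+2c]!$ is invertible.

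*Proof.* In (a), $0=\partial^c\nabla^cy=\pm[c]!\,[\mu][\mu+1]\cdots[\mu+c-1]\,y$.

In (b), suppose $y\ne0$ and take $a\le c$ maximal with $y'=\nabla^ay\ne0$. Then $\partial^{\mu+a}y'=0$. With $\mu'=\mu+2a$ we get $0=\nabla^{\mu'}\partial^{\mu'}y'=([\mu']!)^2y'$, a contradiction. ∎

### 2.3. Integral triangular decompositions

Let $U^+$, $\mathcal X$, $\mathcal Y$ and $\mathcal H^\pm$ be the subalgebras of $U$ generated by the $E_i$, the $X_{i,r}$, the $Y_{i,r}$ and the $\Theta^\pm_{i,r}$, respectively. Put $\mathcal X^\ge=\mathcal X\cap U^+$ and $\mathcal Y^>=\mathcal Y\cap U^+$.

**Proposition 2.** The map $\psi$ is well defined and surjective. The $\mathcal H^\pm$ are polynomial rings in the $\Theta^\pm_{i,r}$ with $\pm r>0$, and
$$U=\mathcal Y\otimes\mathcal H^-\otimes R[Q]\otimes\mathcal H^+\otimes\mathcal X,\qquad U^+=\mathcal Y^>\otimes\mathcal H^+\otimes\mathcal X^\ge.\tag{8}$$
All factors are free and arise from $\mathcal A$ by base change. The algebras $\mathcal X^\ge$ and $\mathcal Y^>$ have PBW bases in the real root vectors $E_{r\delta+\alpha}$ and $E_{r\delta-\alpha}$, respectively, where $\alpha\in\sum_{i\in I_0}\mathbb N\alpha_i$.

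*Proof.* Over $\mathbb C(v)$ this is [D2, 4.3, 9.2, 9.3]. Denote the generic subalgebras by bold letters. It suffices to treat $R=\mathcal A$ and to exhibit compatible bases.

*Generation.* The algebra $U_{\mathcal A}$ is stable under the extended braid group. It therefore contains the real root vectors and the Drinfeld generators.

Let $\gamma=\delta-\alpha_o$, or $\gamma=\delta-2\alpha_o$ in type $A_{2l}^{(2)}$. Choose $w\in W_0$ with $w\gamma=\alpha_0$. By construction $E_\gamma=T_{w'}(E_j)$ for some $j$, where $w'^{-1}$ keeps all finite positive roots positive. Thus the lengths of $w$ and $w'$ add, and [D2, 2.3(v)] gives
$$T_w(E_\gamma)=E_0,\qquad T_w(F_\gamma)=F_0.\tag{9}$$
Hence $U_{\mathcal A}$ is generated by $E_\gamma$, $F_\gamma=\Omega E_\gamma$, the $K_\beta$, and the $E_j,F_j$ with $j\in I_0$.

Write $\doteq$ for equality up to a unit of $\mathcal A$. Outside type $A_{2l}^{(2)}$ we have $E_\gamma\doteq Y_{o,1}$. In type $A_{2l}^{(2)}$, use the embedding of type $A_2^{(2)}$ in [D1, 3.6–3.7]. It sends $E_0,E_1$ to $E_\gamma,E_o$ and respects the braid operators defining the Drinfeld generators. It gives $\partial E_\gamma=0$ and the first of the following formulas, with operators at the node $o$:
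$$Y_{o,1}\doteq\nabla E_\gamma,\qquad E_\gamma\doteq\partial Y_{o,1}.\tag{10}$$
The second follows because $\partial\nabla E_\gamma=[4]E_\gamma$. Thus $\psi$ is onto.

*Bases.* The usual triangular decomposition gives $U_{\mathcal A}\cap\mathbf U^+=U_{\mathcal A}^+$. Under Lusztig's bilinear form, $U^+_{\mathcal A}$ pairs into $\mathcal A$ with the divided-power lattice. Indeed, the adjoint of multiplication by $E_i$ is $(1-v_i^{-2})^{-1}$ times an operator preserving that lattice [L, 1.2.13].

The divided PBW monomials of $\mathbf X^\ge$, and those of $\mathbf Y^>$, lie in that lattice and are orthogonal [L, 41.1.3, 38.2.3]. Each pairs with the corresponding undivided monomial to a unit of $\mathcal A$. Hence $U_{\mathcal A}\cap\mathbf X^\ge$ and $U_{\mathcal A}\cap\mathbf Y^>$ are free on the undivided monomials.

Straightening gives $U_{\mathcal A}=\mathcal Y\mathcal H^-\mathcal A[Q]\mathcal H^+\mathcal X$. The generic tensor decomposition then gives $\mathcal X=U_{\mathcal A}\cap\mathbf X$ and $\mathcal Y=U_{\mathcal A}\cap\mathbf Y$.

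Up to signs, the translation is a braid operator. It maps the PBW basis of $\mathcal X^\ge$ into itself, and its inverse does so for $\mathcal Y^>$ [D2, 2.3(vi)]. Every element of $\mathcal X$ has a translate in $\mathcal X^\ge$, and similarly for $\mathcal Y$. So these bases extend to bases of $\mathcal X$ and $\mathcal Y$. This proves the first decomposition, and intersecting with $\mathbf U^+$ proves the second. ∎

### 2.4. A boson-type algebra

The following is a loop version of Kashiwara's $q$-boson algebra. Relation (2) is equivalent to
$$q^{-(\alpha_i|\alpha_j)}X_{i,r}Y_{j,s}-Y_{j,s}X_{i,r}=\delta_{ij}(\Theta_{i,r+s}-C^{s-r}K_i^{-2}\Theta^-_{i,r+s}).$$
Filter $U$ by giving $K_i^{\pm1}$ ($i\in I_0$) degree $\pm1$, and $X,Y,\Theta^\pm,C^{\pm1}$ degree $0$. By (8), the associated graded algebra has a subalgebra
$$\mathcal S=\mathcal Y\otimes\mathcal H^+\otimes\mathcal X.$$
It is presented by its three factors, by (3) and (4), and by
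$$q^{-(\alpha_i|\alpha_j)}X_i[f]Y_j[g]-Y_j[g]X_i[f]=\delta_{ij}\Theta_i[fg].\tag{11}$$
Again by (8), $U^+$ is a subalgebra of $\mathcal S$, and so is $B:=\mathcal Y^>\mathcal H^+=\mathcal Y\mathcal H^+\cap U^+$. For homogeneous $y\in\mathcal Y^>$ and $r\ge0$ we have
$$X_{i,r}y-q^{-(\alpha_i|\deg y)}yX_{i,r}\in B,\tag{12}$$
since the left side lies in both $\mathcal Y\mathcal H^+$ and $U^+$.

## 3. The kernel of $\pi$ is generated by central elements

Let $A=U^{DJ,+}$ be the algebra defined by the Serre relations. The Serre elements are primitive over $\mathbb Z[v^{\pm1}]$ for Lusztig's twisted coproduct $\Delta$. Hence, as usual, $U^{DJ}=U^{DJ,-}\otimes R[Q]\otimes A$, and $\pi:A\to U^+$ is a map of braided bialgebras. Let $\sigma$ be the anti-automorphism of $A$ fixing all $E_j$.

Lusztig's operators cannot be taken for granted on $U^{DJ}$, so we construct them.

**Lemma 3.** Lusztig's formulas for $T_i$ define an endomorphism of $U^{DJ}$. Over a field, $(1-e^{\alpha_i})\operatorname{ch}A$ is an $s_i$-invariant element of $\mathbb Z[e^{\pm\alpha_i}][[e^{\alpha_j}:j\ne i]]$.

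*Proof.* Let $\mathcal K\subset A$ be generated by the $\nabla^mE_j$ with $j\ne i$ and $0\le m\le-a_{ij}$. It is stable under $\nabla$ and $\partial$, so $A=\sum_aE_i^a\mathcal K$. Its elements are left coinvariant for the projection $A\to R[E_i]$. Consequently $A=R[E_i]\otimes\mathcal K$. The same decomposition holds in the free algebra, with $m$ unrestricted.

Work first over $\mathcal A$, where $\ker\pi$ is the torsion submodule. In degrees $\alpha_j+\mathbb N\alpha_i$, the algebra $A$ is free on the $E_i^a\nabla^mE_j$ with $m\le-a_{ij}$. So $\pi$ is injective on the span of the words containing at most one letter $E_j$ with $j\neq i$ and at most one letter $F_{j'}$ with $j'\ne i$.

It follows that Lusztig's formulas respect all defining relations except possibly the Serre relations containing at least two letters of index different from $i$. Also, by [L, 37.2.5],
$$T_i(\nabla^mE_j)\doteq\sigma(\nabla^{-a_{ij}-m}E_j).\tag{13}$$

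Let $S=S_{jj'}$ be one of the remaining Serre elements, so $j\neq i$. Being primitive, it is a polynomial in the generators of $\mathcal K$. Thus $y=\sigma T_i(S)$ is a torsion element of $\mathcal K$. It has degree $s_i\deg S$ and weight $\mu\ge0$.

The element $\partial^\mu y$ is torsion of degree $\deg S$. It vanishes, because $S$ is the only relation in that degree and has a coefficient $1$.

The weights of $\mathcal K$ in degrees $\deg S+\mathbb Z\alpha_i$ are at most
$$(1-a_{jj'})|a_{ij}|+|a_{ij'}|\quad(j'\ne i),\qquad(1-a_{ji})|a_{ij}|\quad(j'=i).$$
Inspection of the affine diagrams shows that these numbers are at most $M$. Lemma 1(b) gives $y=0$. The relations for the $F_j$ follow by applying $\Omega$.

So $T_i$ exists over $\mathcal A$, and hence over $R$. By (13), $\sigma T_i$ maps $\mathcal K_\beta$ onto $\mathcal K_{s_i\beta}$ for every $\beta$. This proves the last assertion. ∎

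For the rest of §3 and in §§4–6, $R=\Bbbk$ is a field.

**Proposition 4.** There is a graded subalgebra $Z\subset A$, concentrated in degrees $\mathbb N\delta$ and central in $U^{DJ}$, such that $A\cong Z\otimes U^+$ as graded $Z$-modules and $\ker(A\to U^+)=Z_+A$. Here $Z_+$ is the part of positive degree.

*Proof.* Put $\rho=(1\otimes\pi)\Delta$ and $Z=\{a:\rho(a)=a\otimes1\}$. This is a subalgebra, and $\Delta Z\subset A\otimes Z$ by coassociativity.

We follow Milnor and Moore [MM]. Choose a graded linear section $s:U^+\to A$ and a graded projection $p:A\to Z$. The map $z\otimes b\mapsto zs(b)$ is injective, because the term of $\rho(zs(b))$ of top degree in the second factor is $z\otimes b$. The map $(p\otimes1)\rho:A\to Z\otimes U^+$ is also injective, because the top terms of $\rho(a)$ lie in $Z\otimes U^+$ by coassociativity. Graded pieces are finite-dimensional, so both maps are bijective. As $\pi(Z_+)=0$, the kernel is $Z_+A$.

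Apply Lemma 3 over $\Bbbk$ and over $\mathbb C(v)$. It shows that $\operatorname{ch}Z=\operatorname{ch}A/\operatorname{ch}U^+$ is invariant under every $s_i$. Its support is thus a subset of $Q_+$ stable under the affine Weyl group. Applying the translations in that group shows that such a subset lies in $\mathbb N\delta$.

Let $z\in Z_{n\delta}$. It commutes with the $K_\beta$ and braids trivially. Therefore $\rho([E_i,z])=[E_i,z]\otimes1$, and $[E_i,z]\in Z_{n\delta+\alpha_i}=0$.

The component of $\Delta z$ in $A\otimes E_i$ vanishes by the definition of $Z$. Its component in $E_i\otimes A$ lies in $E_i\otimes Z_{n\delta-\alpha_i}=0$. These two components determine $[z,F_i]$ by [L, 3.1.6], so $[z,F_i]=0$. ∎

Let $A_n$ be the quotient of $A$ by the ideal generated by the $Z_{m\delta}$ with $0<m<n$. The map $A_n\to U^+$ is bijective in every degree $\beta\not\ge n\delta$, and we identify the two algebras in those degrees. Its kernel in degree $n\delta$ is
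$$J_n\cong(Z_+/Z_+^2)_{n\delta}.$$
The next two sections compute $J_n$.

## 4. At most one new relation in each degree

**Proposition 5.** We have $J_1=0$. For $n\ge2$, the space $J_n$ is spanned by $[\Theta_{o,1},\Theta_{o,n-1}]\in A_n$. If $J_n\ne0$, then $q$ is a root of unity. If moreover $\operatorname{char}\Bbbk\ne k$, then $N\mid n$.

*Proof.* Work in $A_n$ modulo all degrees that are not $\le n\delta$. For modes $r\ge0$ and $s>0$ with $r+s\le n$, put
$$P_i(r,s)=q_i^{-2}X_{i,r}Y_{i,s}-Y_{i,s}X_{i,r}.$$
This equals $\Theta_{i,r+s}$ when $r+s<n$.

**Step 1: spanning $J_n$.** Let $H$ be the subalgebra generated by all $P_i(r,s)$, and let $V$ be the span of the $X_{i,r}$ with $0\le r<n$. We claim that
$$H\mathcal Y^>\subset\mathcal Y^>H,\qquad VH\subset HV,\qquad V\mathcal Y^>\subset\mathcal Y^>V+\mathcal Y^>H.$$
These inclusions hold in $U^+$ by §2.4, so they hold in $A_n$ in degrees below $n\delta$. In degree $n\delta$ the first is trivial and the second is vacuous. The third concerns only the products $X_{i,r}Y_{i,n-r}$, and holds by the definition of $H$.

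Thus $\mathcal Y^>H\langle V\rangle$ is a subalgebra. It contains every $E_i$, so it is the whole algebra. Comparison with (8) gives $J_n=\ker(H_{n\delta}\to\mathcal H^+)$.

A product of three or more $\Theta$'s can be reordered using relations of lower degree. Hence $J_n$ is spanned by the differences $P_i(r,n-r)-P_i(0,n)$ and the commutators $[\Theta_{i,m},\Theta_{j,n-m}]$.

**Step 2: the commutators.** Extend $P_j$ linearly by $P_j[t_1^rt_2^s]=P_j(r,s)$, and write
$$G_{ij}(ut_1)/G_{ij}(ut_2)=\sum_ag_a(t_1,t_2)u^a.$$
For $a>0$, the polynomial $g_a$ vanishes at $t_1=t_2$. So $P_j$ kills its multiples of degree less than $n$. Relations (3) and (4) are needed only in degrees below $n\delta$, and they give
$$[\Theta_{i,m},\Theta_{j,n-m}]=P_j[t_1^rt_2^s\,g_m]\qquad(r+s=n-m).\tag{14}$$

Suppose $\nu_j\mid n$ and $n\ge2\nu_j$, and take $i=j$, $m=\nu_j$. Here $g_m=\bar p_{jj}(\nu_j)(t_1^{\nu_j}-t_2^{\nu_j})$. By (1), the difference
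$$\eta_j:=P_j(r+\nu_j,n-r-\nu_j)-P_j(r,n-r)$$
is independent of $r$. For all other $j$, put $\eta_j=0$.

Whenever $\nu_j\mid n$, we therefore have $P_j(r,n-r)=P_j(0,n)+(r/\nu_j)\eta_j$. So the right side of (14) is $\eta_j$ times the derivative of $g_m$ with respect to $t_1^{\nu_j}$ at $t_1=t_2=1$. If $\nu_j\nmid n$, then $\nu_j\nmid m$ and $g_m=0$. In both cases,
$$[\Theta_{i,m},\Theta_{j,n-m}]=\bar p_{ij}(m)\,\eta_j.\tag{15}$$
Thus the $\eta_j$ span $J_n$. Antisymmetry gives
$$\bar p_{ij}(m)\eta_j+\bar p_{ji}(n-m)\eta_i=0\qquad(0<m<n,\ \nu_i\mid m,\ \nu_j\mid n-m).\tag{16}$$

Let $i,j$ be adjacent with $\nu_i\mid\nu_j$. If $\eta_j\neq0$, taking $m=\nu_j$ gives $\eta_j\in\Bbbk\eta_i$. From any node with $\nu_i=1$, every node of $I_0$ can be reached by a path along which $\nu$ does not decrease. Hence $J_n=\Bbbk\eta_i$ for every $i$ with $\nu_i=1$. This proves the first two assertions.

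**Step 3: conditions on $n$.** Suppose $J_n\ne0$, and take $i\in I_0$ with $d_i=1$. By (16) and (15),
$$f(m):=p_{ii}(m)+p_{ii}(n-m)=0\quad(0<m<n),\qquad p_{ii}(n/2)=0\quad(n\text{ even}).$$
In particular $n\ge3$.

Outside type $A_{2l}^{(2)}$ we have $f(m)=(q^n-q^{-n})(q^{n-2m}+q^{2m-n})$. As $q^4\ne1$, the equations for $m=1,2$ force $q^{2n}=1$.

Suppose in addition that $k\nmid n$. Admissibility gives $n>k$. Apply (16) to adjacent nodes $i',j$ with $\nu_{i'}=1$ and $\nu_j=k$, taking $m=n-k$. Since $\eta_j=0$, we get $k(q^{-k}-q^k)\eta_{i'}=0$. Thus $\operatorname{char}\Bbbk=k$.

In type $A_{2l}^{(2)}$, with $y=-q^2$,
$$f(m)=(1-y^{-2n})y^{2m}-(1-y^{2n})y^{-2m}-(1-y^{-n})y^m+(1-y^n)y^{-m}.$$
The four numbers $y^{\pm1},y^{\pm2}$ are distinct. For $n\ge5$, the equations for $m=1,\dots,4$ form a Vandermonde system and give $y^n=1$. The two remaining values of $n$ contradict admissibility:

* For $n=3$, we have $f(1)=y^{-4}(y^3-1)(y^5+1)\ne0$.
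* For $n=4$, the equation $p_{ii}(2)=0$ gives $y^2+y^{-2}=1$. Then $f(1)=(y^2-y^{-2})\big((y^2+y^{-2})^2-y-y^{-1}\big)=0$ gives $y+y^{-1}=1$, so $q^{12}=1$. ∎

## 5. The new relations do occur

**Proposition 6.** If $q$ is a root of unity and $N\mid n$, then $J_n\ne0$. This holds in every characteristic.

*Proof.* We construct an $A_n$-module on which $\eta_o$ acts nontrivially. Note that $n\ge3$ and that every $\nu_i$ divides $n$.

The formulas in §2.1 show that $p_{ij}(m+n)=\pm p_{ij}(m)$. The sign is independent of $m$, and is $+$ when $i=j$. Since the diagram $I_0$ is a tree, there are signs $c_i$ with
$$p_{ij}(m+n)=c_ic_j\,p_{ij}(m)\qquad(m\in\mathbb Z).\tag{17}$$
Also $p_{ij}(-m)=-p_{ij}(m)$, and $p_{ii}(n/2)=0$ if $n$ is even.

**Step 1: a deformation of $\mathcal S$.** For $m>0$ in $\nu_i\mathbb Z$, there is a derivation $D_{i,m}$ of $\mathcal S$ given by
$$X_j[f]\mapsto\delta_{ij}X_j[t^{-m}f],\qquad\Theta_j[f]\mapsto\delta_{ij}\Theta_j[t^{-m}f],\qquad Y_j[f]\mapsto0.$$
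It exists on the generic algebra $\mathbf X$, because it preserves the span of the defining relations of $\mathbf X$ given in [D2, 9.4(i)]. It preserves the $\mathcal A$-form, so it exists on $\mathcal X$. It exists on the polynomial ring $\mathcal H^+$, where it sends $\Theta_i(u)$ to $u^m\Theta_i(u)$. Finally, it visibly respects (3), (4) and (11).

Index a matrix by the pairs $(i,m)$ with $0<m<n$ and $\nu_i\mid m$:
$$\kappa_{(i,m),(j,m')}=\delta_{m+m',n}\,c_j\,p_{ij}(m).$$
It is alternating, so $\kappa=\lambda-\lambda^{T}$ for some matrix $\lambda$. With $\epsilon^2=0$ and $\deg\epsilon=n\delta$, define a graded product on $\mathcal S[\epsilon]$ by
$$a*b=ab+\epsilon\sum_{\mathbf i,\mathbf j}\lambda_{\mathbf i\mathbf j}D_{\mathbf i}(a)D_{\mathbf j}(b).$$
It is associative because the $D_{\mathbf i}$ are derivations. It agrees with the old product when one factor lies in $\mathcal Y$.

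**Step 2: a change of coordinate.** Put $t_j=t+\epsilon c_jt^{1-n}$, and define
$$\tilde X_j[f]=X_j[f(t_j)],\qquad\tilde Y_j[f]=Y_j[f(t_j)],\qquad\tilde\Theta_j[f]=\Theta_j[f(t_j)].$$
Then $\tilde X_{j,0}=E_j$, $\tilde\Theta_{j,0}=1$, and $\tilde\Theta_{j,r}=0$ for $r<0$. These elements clearly satisfy (11) for the product $*$. We show that they also satisfy (3).

Put $u_i=u-\epsilon c_iu^{n+1}$. By (17), the following series telescopes:
$$\frac{G_{ij}(u_it_j)}{G_{ij}(ut)}=1+\epsilon(c_jt^{-n}-c_iu^n)\sum_{m\ge1}p_{ij}(m)(ut)^m=1+\epsilon\sum_{m=1}^{n-1}c_jp_{ij}(m)u^mt^{m-n}.$$
The definition of $*$ therefore gives
$$\Theta_i(u)*X_j[f]=X_j[G_{ij}(u_it_j)f]*\Theta_i(u).$$
Now substitute $u+\epsilon c_iu^{n+1}$ for $u$, which turns $u_i$ into $u$. Since
$$\tilde\Theta_i(u)=(1+\epsilon c_inu^n)\,\Theta_i(u+\epsilon c_iu^{n+1}),$$
we obtain (3) for $\tilde\Theta$ and $\tilde X$.

**Step 3: the module.** The left ideal of $\mathcal S$ generated by all $X_{j,r}$ is stable under the derivations. The quotient gives a module $\mathcal M\cong\mathcal Y\mathcal H^+[\epsilon]$ over $(\mathcal S[\epsilon],*)$.

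Let $g$ be a homogeneous noncommutative polynomial over $\Bbbk$ with $g(X)=0$ in $\mathcal X$. We claim that $g(\tilde X)\mathcal M=0$.

Relations (3) and (11) alone give a finite expansion
$$g(X)Y_{j,s}=q^{(\deg g|\alpha_j)}Y_{j,s}g(X)+\sum_{r\ge0}\Theta_{j,r}\,g_r(X),$$
with polynomials $g_r$ depending only on $g,j,s$. The tensor decomposition of $\mathcal S$ shows that every $g_r(X)$ is zero. By Step 2, the same expansion holds for the tilde elements.

The module $\mathcal M$ is spanned by products of $\tilde Y$'s applied to $\mathcal H^+[\epsilon]$, and the $\tilde X$'s kill $\mathcal H^+[\epsilon]\subset\mathcal M$. The claim follows, for all $g$ simultaneously, by induction on the number of $\tilde Y$'s.

**Step 4: the action of $A_n$.** The algebra $B$ is stable under the derivations, so $B[\epsilon]$ is closed under $*$. Applying $D_{i,m}$ to (12) shows that (12) holds for all modes $r$. It therefore also holds for $\tilde X_{i,r}$, with $B[\epsilon]$ in place of $B$.

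The $\tilde\Theta$'s generate $(\mathcal H^+[\epsilon],*)$ over $\Bbbk[\epsilon]$. By Step 2, moving them past the $\tilde X$'s never lowers the modes of the latter. Hence
$$\mathcal C=B[\epsilon]*\langle\tilde X_{i,r}:r\ge0\rangle$$
is a subalgebra. It contains $E_i$ for all $i\in I$.

Suppose $c\in\mathcal C$ is homogeneous of degree $\beta\not\ge n\delta$ and vanishes modulo $\epsilon$. Then $c\mathcal M=0$. Indeed, for degree reasons we can write $c=\sum b_a*g_a(\tilde X)$, with linearly independent $b_a\in B$ and polynomials $g_a$ over $\Bbbk$. Reduction modulo $\epsilon$ gives $g_a(X)=0$, and Step 3 applies.

All defining relations of $A_n$ vanish in $U^+$ and have degrees $\not\ge n\delta$. For a Serre relation, this is because some simple root has coefficient $1$ in its degree. So the $E_i$ make $\mathcal M$ an $A_n$-module.

By the same argument, $X_{o,1}\in A_n$ acts as $\tilde X_{o,1}$, and $Y_{o,n-1},Y_{o,n}\in A_n$ act as the elements of $\mathcal S$ with the same names. By (11), $\eta_o=P_o(1,n-1)-P_o(0,n)$ acts as
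$$\Theta_o[t_o\,t^{n-1}]-\Theta_o[t^n]=\epsilon c_o,$$
which is nonzero on $\mathcal M$. ∎

## 6. Proof of Theorem B

By Propositions 4–6, the commutative algebra $Z$ has exactly one generator $z_m$ in each degree $mN\delta$, $m\geq1$, and no others. We may choose $z_m$ to map to the stated commutator in $A_{mN}$. It remains to prove that these generators are algebraically independent.

*Characteristic zero.* Assume inductively that $A_n$ is a quotient bialgebra of $A$, and let $0\ne z\in J_n$. Since $\pi$ is injective in lower degrees, $z$ is primitive. Thus $A_{n+1}=A_n/(z)$ is again a bialgebra.

Choose a functional $\xi$, supported in degree $n\delta$, with $\xi(z)=1$. The operator $D=(\xi\otimes1)\Delta$ is locally nilpotent and satisfies $D(zx)=x+zD(x)$. For $x\ne0$, take $a$ maximal with $D^ax\ne0$. Then $D^{a+1}(zx)=(a+1)D^ax\ne0$. So $z$ is not a zero divisor, and $\operatorname{ch}A_{n+1}=(1-e^{n\delta})\operatorname{ch}A_n$. Letting $n\to\infty$ gives
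$$\operatorname{ch}A=\operatorname{ch}U^+\prod_{m\ge1}(1-e^{mN\delta})^{-1}.\tag{18}$$

*Characteristic $p\ne k$.* The generators of $Z$ give the coefficientwise inequality $\le$ in (18). Let $\zeta\in\mathbb C$ be a root of unity of the same order as $q$. It is admissible and has the same $N$. There is a ring map $\mathbb Z[\zeta]\to\Bbbk$ sending $\zeta$ to $q$. The graded dimensions of the Serre algebra can only increase under this specialization, which gives $\ge$.

By (18) and Proposition 4, $Z$ is the polynomial ring in the $z_m$. The Chevalley involution provides the $z_{-m}$, and the triangular decomposition completes the proof. ∎

## 7. The Drinfeld side

The next lemma is a quantum and quantitative counterpart of the Weyl group argument that Damiani uses at $q=1$ [D2, §8].

**Lemma 7.** Let $(R,q)$ be admissible, and suppose $[L]_{q_i}!$ is invertible for all $i\in I_0$. Let $x$ be a noncommutative polynomial in the $X^+_{j,s}$ with $s\ge0$, of degree $m\delta+\sum_{j\in I_0}b_j\alpha_j$. Assume
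$$\max_jb_j+2|m|\le L.$$
If $x$ vanishes in $U$, then it vanishes in $U^{Dr}$. The same holds with $s\le0$, and with $X^-$ in place of $X^+$.

*Proof.* We use induction on $\sum b_j$, the case $0$ being clear. The form is positive definite on the finite root lattice. So there is $i\in I_0$ for which $x$ has weight $\mu>0$.

Straightening gives
$$(q_i-q_i^{-1})[x,F_i]=\sum_{a\ge0}K_i\Theta_{i,a}x'_a-K_i^{-1}\mathsf r(x).$$
Here $\mathsf r$ is the twisted derivation of the free algebra with $\mathsf r(X_{j,s})=\delta_{ij}\delta_{s0}$. The polynomials $x'_a$ and $\mathsf r(x)$ are shorter than $x$ and satisfy the same bounds. They vanish in $U$ by (8), hence in $U^{Dr}$ by induction. Thus $\partial x=0$ in $U^{Dr}$.

Write $x=\sum_aE_i^ax_a$, where the $x_a$ are polynomials in the $\nabla^cX_{j,s}$ with $s\ge0$ and $(j,s)\ne(i,0)$. Then $\mathsf r(x_a)=0$. If the largest index $a$ is positive, then $\mathsf r^a(x)$ is a power of $q$ times $[a]!\,x_a$, and $a\le b_i\le L$. So $x_a$ vanishes in $U$, hence in $U^{Dr}$. We may therefore assume $x=x_0$.

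Let $\operatorname{nil}y$ be the supremum of the $c$ with $\nabla^cy\ne0$ in $U^{Dr}$. It is subadditive on products. By (6), $\operatorname{nil}X_{j,s}\le|a_{ij}|$ for $j\ne i$.

By (7), $\operatorname{nil}X_{i,\nu_i}\le1$. Relation (3) gives
$$[\Theta_{i,\nu_i},X_{i,s}]=\bar p_{ii}(\nu_i)X_{i,s+\nu_i}.$$
It follows that $\operatorname{nil}\Theta_{i,\nu_i}\le2$, and then that $\operatorname{nil}X_{i,s}\le2s-1$ for $s>0$. Adding these bounds over the factors of $x_0$ gives
$$\operatorname{nil}x\le\sum_{j\ne i}|a_{ij}|b_j-b_i+2m=b_i-\mu+2m.$$
If this bound is negative, then $x=0$. Otherwise Lemma 1(a), with $\mu+c-1=b_i+2m\le L$, gives $x=0$.

For $s\le0$, repeat the proof with $q_i^{-1},K_i^{-1},\Theta^-$ in place of $q_i,K_i,\Theta^+$, using the second relation in (7). For $X^-$, apply $\Omega$. ∎

We also record a consequence of §4. For elements $x,y$ of an algebra, set
$$y_1=y,\qquad h_s=q_o^{-2}xy_s-y_sx,\qquad y_{s+1}=-p_{oo}(1)^{-1}[h_1,y_s],\qquad\omega_n(x,y)=[h_1,h_{n-1}].$$
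Over a field, let $\hat Y\in A$ be the unique homogeneous lift of $Y_{o,1}$. For $n\ge2$, relations (2), (4), (5) and Proposition 5 give
$$\omega_n(X_{o,0},Y_{o,1})=0\ \text{ in }U^{Dr},\qquad\omega_n(E_o,\hat Y)\ \text{ spans }J_n\subset A_n.\tag{19}$$

### Proof of Theorem A

(1)⇒(2). In each degree, $A\to U^+$ maps a finitely generated module onto a free module. Its kernel is a finitely generated direct summand. By Propositions 4 and 5, this kernel vanishes over every residue field, so it is zero. Thus $\pi$ is an isomorphism.

Lemma 7 applies for all $L$. Using translations, we see that $\psi$ is injective on the subalgebra generated by the $X^+$, and on that generated by the $X^-$. Straightening and (8) show that $\psi$ is an isomorphism.

The implications (2)⇒(3)⇒(4) are clear.

(4)⇒(1). Suppose (1) fails. Passing to a residue field, we may assume that $R$ is a field and $q$ is a root of unity.

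Let $U_n$ be the quotient of $U^{DJ}$ by the $Z_{m\delta}$ with $0<m<n$ and their negative counterparts. Its positive part is $A_n$, and $U=\varinjlim U_n$.

If $U^{Dr}$ were finitely presented, $\psi$ would lift to a homomorphism $U^{Dr}\to U_n$ for some $n$. After increasing $n$, the lift would send $X_{o,0}$ to $E_o$ and $Y_{o,1}$ to $\hat Y$. Then (19) gives $J_n=0$ for all large $n$, contradicting Proposition 6. ∎

### Proof of Theorem C

Say that an element of $U^{Dr}$ has *size* $(b,m)$ if it is a combination of words in the $K_\beta$ and $X^\pm_{j,r}$ with these properties:

* all modes, in all the words, are $\ge0$, or all are $\le0$;
* the total mode of each word has absolute value at most $m$;
* for every $j$, each word has at most $b$ letters $X_j^+$ and at most $b$ letters $X_j^-$.

Straightening preserves these bounds on the $X^\pm$. By Lemma 7 and (8), an element of $\ker\psi$ of size $(b,m)$ is zero if $b+2m\le15$.

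Let $U^{\rm fin}\subset U^{DJ}$ be generated by the $K_\beta$ and the $E_j,F_j$ with $j\in I_0$. It is presented by the Drinfeld–Jimbo relations among these generators, so it maps to $U^{Dr}$. It also embeds in $U$, by Proposition 4.

Take $w$ as in (9). For $j\in I_0$, let $e_j,f_j\in U^{Dr}$ be the images of $T_w^{-1}E_j,\,T_w^{-1}F_j\in U^{\rm fin}$. Up to factors $K_\beta$ these are finite root vectors. They have size $(c,0)$, where $c\le6$ is the largest coefficient of a finite root.

Let $e_0$ be the multiple of $Y_{o,1}$ that maps to $E_\gamma$. In type $A_{2l}^{(2)}$ use $\partial Y_{o,1}$ instead, as in (10). Define $f_0$ by the $\Omega$-image of this formula. These two elements have size $(1,1)$, or $(2,1)$ in type $A_{2l}^{(2)}$, where $c\le2$.

We check that the $e_j,f_j,K_{w^{-1}\beta}$ satisfy the Drinfeld–Jimbo relations. All these relations hold after applying $\psi$. Those not involving $e_0,f_0$ hold already in $U^{\rm fin}$, and the relations with the $K$'s hold by homogeneity. The remaining ones are as follows, for $j\in I_0$.

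* The commutator $[e_0,f_j]$ has size $(8,1)$.
* The Serre element $S_{0j}$ has size $(9,3)$, because $a_{0j}\ge-2$.
* The Serre element $S_{j0}$ has size $(13,1)$. Indeed $a_{j0}\ge-4$ always, and $a_{j0}\ge-1$ if $c>2$.
* The $\Omega$-images of these elements have the same sizes.
* Outside type $A_{2l}^{(2)}$, relation (2) shows that $[e_0,f_0]$ lies in $R[Q]$, on which $\psi$ is injective.
* In type $A_{2l}^{(2)}$, straighten $[e_0,f_0]$. Its $X^+$-parts and $X^-$-parts have at most two letters, with modes of total absolute value at most $2$. After shifting these modes by $2$, Lemma 7 applies with $b\le2$ and $m\le6$.

So all the relations hold, and we obtain a homomorphism $U^{DJ}\to U^{Dr}$. Compose it with the lift of $T_w$ from Lemma 3. This gives $\phi:U^{DJ}\to U^{Dr}$ with $\psi\phi=\pi$, and $\phi$ is the natural map on $U^{\rm fin}$.

Since $J_1=0$, equation (9) holds in $U^{DJ}$ for the homogeneous lifts of $E_\gamma$ and $F_\gamma$ to its positive and negative parts. Thus $\phi$ sends these lifts to $e_0$ and $f_0$. It follows that $\phi(\hat Y)=Y_{o,1}$. In type $A_{2l}^{(2)}$ this uses (10), which is an identity of size $(2,1)$.

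The image of $\phi$ therefore contains all $K_\beta$, all $X^\pm_{j,0}$, and $X^-_{o,1}$. By symmetry it contains $X^+_{o,-1}$. These elements generate $U^{Dr}$. Indeed, (2) gives $\Theta^\pm_{o,\pm1}$, and then (1)–(4) give all generators at the node $o$. They then give all generators at the other nodes in turn, along paths on which $\nu$ does not decrease. So $\phi$ is surjective.

By (19) and induction on $n$, the restriction of $\phi$ to $A$ factors through every $A_n$. The same holds for the negative part. Thus $\phi$ induces a surjection $\bar\phi:U\to U^{Dr}$ with $\psi\bar\phi=\mathrm{id}$. Hence $\psi$ is an isomorphism. ∎

## References

Item numbers in [BK], [D1] and [D2] refer to the arXiv versions.

[AN] Y. Abe, T. Nakashima, *Evaluation representations of quantum affine algebras at roots of unity*, arXiv:math/0601049.

[B] J. Beck, *Braid group action and quantum affine algebras*, Comm. Math. Phys. 165 (1994), 555–568.

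[BK] J. Beck, V. G. Kac, *Finite-dimensional representations of quantum affine algebras at roots of unity*, J. Amer. Math. Soc. 9 (1996), 391–423; arXiv:hep-th/9410189.

[D1] I. Damiani, *Drinfeld realization of affine quantum algebras: the relations*, Publ. RIMS 48 (2012), 661–733; arXiv:1406.6729.

[D2] I. Damiani, *From the Drinfeld realization to the Drinfeld–Jimbo presentation of affine quantum algebras: injectivity*, Publ. RIMS 51 (2015), 131–171; arXiv:1407.0341.

[Dr] V. G. Drinfeld, *A new realization of Yangians and quantized affine algebras*, Soviet Math. Dokl. 36 (1988), 212–216.

[J] N. Jing, *On Drinfeld realization of quantum affine algebras*, arXiv:q-alg/9610035.

[JJ] Z. Jiang, N. Jing, *Integral forms of twisted quantum affine algebras and quantum Frobenius*, arXiv:2610.36605.

[K] C. Kassel, *Kähler differentials and coverings of complex simple Lie algebras extended over a commutative algebra*, J. Pure Appl. Algebra 34 (1984), 265–275.

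[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965), 211–264.

[NW] A. Neguţ, K. Wang, *Folding shuffle algebras and twisted $q$-characters*, arXiv:2606.02471.
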